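\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sys}{sys}
\newcommand{\emul}{\stackrel{{}_\ast}{\asymp}}
\newcommand{\gmul}{\stackrel{{}_\ast}{\succ}}
\newcommand{\lmul}{\stackrel{{}_\ast}{\prec}}
\newcommand{\eadd}{\stackrel{{}_+}{\asymp}}
\newcommand{\gadd}{\stackrel{{}_+}{\succ}}
\newcommand{\ladd}{\stackrel{{}_+}{\prec}}
\newcommand{\T}{\mathcal{T}(S)}
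\newcommand{\G}{\mathcal{G}}
\newcommand{\GT}{\mathcal{G}_T}
\newcommand{\GL}{\mathcal{G}_L}
\newcommand{\dL}{d_L}
\newcommand{\dT}{d_T}
\newcommand{\dS}{\overline{d}_L}
\newcommand{\ep}{\epsilon}
\newcommand{\balpha}{{\overline\alpha}}
\newcommand{\bbeta}{{\overline\beta}}
\newcommand{\bgamma}{{\overline\gamma}}
\newcommand{\Teich}{Teichm\"uller }

\begin{document}

\title[Lipschitz geodesics without bounded combinatorics]
{Lipschitz geodesics in Teichm\"uller space without bounded combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare a geodesic of Thurston's Lipschitz metric with the \Teich geodesic
that has the same thick endpoints, assuming nothing about their combinatorics.
At every time, the distance between the two is bounded in terms of the flat
systole of the \Teich geodesic at that time, and the bounds are optimal. We also
prove the converse of the fellow traveling theorem of Lenzhen, Rafi and Tao. For
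thin endpoints the comparison fails, but it holds with a different \Teich
geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a surface of finite type and let $\T$ be its \Teich space. Besides
the \Teich metric $\dT$, this space carries Thurston's asymmetric Lipschitz
metric $\dL$ \cite{Thu86}. Two points are joined by a single \Teich geodesic
$\GT$, whose coarse behavior is well understood, but they may be joined by many
Lipschitz geodesics $\GL$. One would like to use $\GT$ to locate all of them.

Lenzhen, Rafi and Tao \cite{LRT12} did this for thick endpoints with bounded
combinatorics, that is, with bounded projection distance in every proper
subsurface. They proved that every $\GL$ then fellow travels $\GT$, and so is
cobounded, and they asked about the converse. Without bounded combinatorics the
picture is less complete. Two Lipschitz geodesics with the same endpoints can be
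far apart, although their shadows in the curve graph are reparametrized
quasi-geodesics \cite{LRT15}. The minimal length of a curve along $\GL$ is known
when the curve interacts with the maximally stretched lamination \cite{DLRT20}.
A non-annular subsurface meeting that lamination has an active interval, during
which the shadow of $\GL$ to it does not backtrack \cite{LMRT24}. These results
do not estimate the distance from $\GL(t)$ to $\GT(t)$.

Our first theorem estimates this distance for all thick endpoints. Parametrize
$\GT\colon\mathbb R\to\T$ by arc length, starting at $x$ and heading toward $y$.
Let $q_t$ be its unit area quadratic differential at time $t$. The \emph{flat
systole} $s_t$ is the $q_t$--length of the $q_t$--shortest curve. Below, $C$
depends only on $S$ and on the constant that defines the thick part.

\begin{introthm}[Distance at every time]\label{Thm:A}
Let $x,y\in\T$ be thick and let $\GL\colon[0,d]\to\T$ be any Lipschitz geodesic
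from $x$ to $y$. Then, for every $t\in[0,d]$,
\[
 \dL\big(\GT(t),\GL(t)\big)\le\log\frac1{s_t}+C
 \qquad\text{and}\qquad
 \dL\big(\GL(t),\GT(t)\big)\le\frac{C}{s_t}.
\]
\end{introthm}

The flat systole is bounded below over any thick part of $\T$. Hence \emph{every
Lipschitz geodesic from $x$ to $y$ passes near every thick point of the \Teich
segment, at the same time}. It does not matter how far $\GT$ goes into the thin
part before and after, and no long thick segment is needed. The fellow traveling
theorem of \cite{LRT12} is the case where all times are thick. For the whole
geodesic we obtain explicit bounds, where $\sys$ is the hyperbolic systole and
$\Log u=\max\{1,\log u\}$.

\begin{introthm}[Short curves]\label{Thm:B}
In the setting of Theorem~\ref{Thm:A}, let $\sigma=\min_{[0,d]}s_t$. Then, for
every $t\in[0,d]$,
\[
 \sys\big(\GL(t)\big)\ge\frac{\sigma^2}{C}\Log\frac1\sigma
 \qquad\text{and}\qquad
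 \dL\big(\GL(t),\GT(t)\big)\le3\log\frac1\sigma+C.
\]
\end{introthm}

\begin{introthm}[Optimality]\label{Thm:C}
On every surface, both bounds in Theorem~\ref{Thm:A} and the systole bound in
Theorem~\ref{Thm:B} are attained, up to the value of $C$, with $s_t$ and
$\sigma$ arbitrarily small.
\end{introthm}

We next turn to the converse. A cobounded Lipschitz geodesic can have endpoints
with unbounded combinatorics (\cite{LRT15}, see also \cite{Tel19}). Fellow
traveling, however, does characterize bounded combinatorics, even if the
parametrizations are ignored. Write $\dS(x,y)=\max\{\dL(x,y),\dL(y,x)\}$.

\begin{introthm}[Fellow traveling is equivalent to bounded combinatorics]
\label{Thm:D}
For thick $x,y\in\T$ the following are equivalent, and a bound in any one of
them gives bounds in the others.
\begin{enumerate}
\item The points $x$ and $y$ have bounded combinatorics.
\item Every Lipschitz geodesic from $x$ to $y$ fellow travels $\GT$.
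\item Every Lipschitz geodesic from $x$ to $y$ is at bounded $\dS$--Hausdorff
distance from the \Teich segment $[x,y]$.
\end{enumerate}
\end{introthm}

The only hypothesis left in Theorem~\ref{Thm:A} is that the endpoints are thick.
It cannot be dropped as long as the \Teich geodesic passes through $x$ and $y$.
It can be dropped if we are allowed to choose the geodesic.

\begin{introthm}[Arbitrary endpoints]\label{Thm:E}\leavevmode
\begin{enumerate}
\item For all $x,y\in\T$ there is a \Teich geodesic $\G$ such that every
Lipschitz geodesic $\GL$ from $x$ to $y$ satisfies both bounds of
Theorem~\ref{Thm:A} with $\G$ in place of $\GT$. Moreover, for every $t$, the
short markings of $\GL(t)$ and $\G(t)$ are within distance $C$ in the curve
graph.
\item In genus two there is a \Teich geodesic $\G$ such that, as $n\to\infty$,
the Lipschitz geodesics from $\G(-n)$ to $\G(n)$ eventually miss every compact
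set.
\end{enumerate}
\end{introthm}

Shadows of \Teich geodesics are reparametrized quasi-geodesics \cite{MM99}, so
part (1) gives a new proof of the shadow theorem of \cite{LRT15}. It also shows
that all Lipschitz geodesics from $x$ to $y$ cross the curve graph on the same
schedule. We do not revisit the contraction theorems of \cite{LRT12}. We also do
not know the best coefficient in place of $3$ in Theorem~\ref{Thm:B}; our
examples show that it is at least $2$.

\subsection*{Summary of the proofs}

The argument of \cite{LRT12} goes through a contraction property of $\GT$. We
replace it by two inequalities that use one time only. Let $\nu^+$ and $\nu^-$
be the horizontal and vertical foliations of $\GT$, and let $z=\GL(t)$. As $z$
is at distance $t$ from $x$, the length of $\nu^+$ on $z$ is at most about
$e^t$. As $y$ is at distance $d-t$ from $z$, a curve that is short on $z$ has
small intersection with $e^t\nu^-$. Together these bound the $q_t$--lengths of
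the curves in a short marking on $z$. In Section~\ref{Sec:Flat} we show that
flat length controls intersection with a short marking on $\GT(t)$, losing
exactly one factor of $s_t$. The length formulas of \cite{LRT12} then give
Theorems~\ref{Thm:A}, \ref{Thm:B} and \ref{Thm:E}(1) in
Section~\ref{Sec:Distance}.

For Theorem~\ref{Thm:D}, proved in Section~\ref{Sec:Converse}, we test fellow
traveling on Thurston's concatenation of stretch segments. A short curve that
keeps shrinking along a stretch line does so much faster than any curve can
along a \Teich geodesic. Section~\ref{Sec:Examples} contains the examples for
Theorems~\ref{Thm:C} and \ref{Thm:E}(2).

\subsection*{Analogues with lines of minima}

Choi, Rafi and Series \cite{CRS08} compared $\GT(t)$ with the point where the
hyperbolic length of $e^{-t}\nu^+$ plus that of $e^t\nu^-$ is least. Our two
inequalities say in particular that this sum is bounded at $\GL(t)$, and our
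passage from flat lengths to markings is modeled on their argument in the thick
part \cite[Theorem 3.8]{CRS08}. The second inequality is a bound on one of
Walsh's horofunctions for $\dL$ \cite{Wal14}. Our estimate on stretch lines is
in the spirit of those of Papadopoulos \cite{Pap91} and Th\'eret \cite{The07}.

\section{Preliminaries}

\subsection*{Notations}

The surface $S$ is connected and oriented, has negative Euler characteristic,
and is not a thrice-punctured sphere. A \emph{curve} is an isotopy class of
essential simple closed curves. We identify measured foliations with measured
laminations. Fix $\ep>0$, and call $x$ \emph{thick} if $\sys(x)\ge\ep$. We write
$a\lmul b$ for $a\le Cb$ and $a\ladd b$ for $a\le b+C$, where $C$ depends only
on $S$ and $\ep$. The two-sided versions are $\emul$ and $\eadd$. The constant
$\ep_0$ is a sufficiently small number depending only on $S$.

\subsection*{\Teich and Lipschitz metrics}

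Let $\ell_x$ and $\Ext_x$ be hyperbolic and extremal length on $x$. The formulas
of Thurston and Kerckhoff read
\[
 \dL(x,y)=\log\sup_\alpha\frac{\ell_y(\alpha)}{\ell_x(\alpha)},
 \qquad
 \dT(x,y)=\frac12\log\sup_\alpha\frac{\Ext_y(\alpha)}{\Ext_x(\alpha)}.
\]
Wolpert's inequality says $\dS\le2\dT$ \cite{Wol79}. For thick $x$ and $y$ we
have $\dL(x,y)\eadd\dT(x,y)$ \cite{CR07}. Two paths \emph{$R$--fellow travel} if
their $\dS$--distance at equal times is at most $R$.

We always have $\ell_x(\alpha)^2\lmul\Ext_x(\alpha)$, and the two sides are
comparable when $x$ is thick \cite{Min96}. If $\ell_x(\alpha)\lmul1$ or
$\Ext_x(\alpha)\lmul1$, then $\Ext_x(\alpha)\emul\ell_x(\alpha)$ \cite{Mas85}.
In that case the collar of $\alpha$ has modulus $\gmul1/\ell_x(\alpha)$, and its
width gives, for every measured lamination $\nu$,
\begin{equation}\label{Eq:Collar}
 \I(\alpha,\nu)\,\Log\frac1{\ell_x(\alpha)}\lmul\ell_x(\nu).
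\end{equation}

\subsection*{Short markings and bounded combinatorics}

A \emph{marking} consists of a pants decomposition $P$ and, for each
$\beta\in P$, a dual curve $\bbeta$ that meets $\beta$ minimally and misses the
other pants curves. We also call $\beta$ the dual of $\bbeta$. A \emph{short
marking} $\mu_x$ is obtained by choosing the pants curves greedily by length on
$x$, and then the shortest duals. Every curve shorter than $\ep_0$ is a pants
curve of $\mu_x$. For a pants curve $\beta$ of $\mu_x$ we have (see
\cite[Section 3]{LRT12} and \cite{Min96})
\begin{equation}\label{Eq:Dual}
 \ell_x(\beta)\lmul1,\qquad
 \ell_x(\bbeta)\emul\Log\frac1{\ell_x(\beta)},\qquad
 \Ext_x(\bbeta)\emul\frac1{\ell_x(\beta)}.
\end{equation}
In particular,
\begin{equation}\label{Eq:Product}
 \sys(x)\lmul\ell_x(\alpha)\,\ell_x(\balpha)\lmul1
 \qquad\text{for all }\alpha\in\mu_x.
\end{equation}

\begin{theorem}[{\cite[Propositions 3.1, 3.2, Theorem 4.1]{LRT12}}]
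Let $x,y\in\T$, let $\gamma$ be a curve and let $\mu$ be any marking. Then
\begin{align}
 \ell_x(\gamma)&\emul\sum_{\alpha\in\mu_x}\I(\gamma,\alpha)\,\ell_x(\balpha),
 \label{Eq:Length}\\
 \ell_x(\gamma)&\lmul\sum_{\alpha\in\mu}\I(\gamma,\alpha)\,\ell_x(\balpha),
 \label{Eq:Any}\\
 \dL(x,y)&\eadd\log\max_{\alpha\in\mu_x}\frac{\ell_y(\alpha)}{\ell_x(\alpha)}.
 \label{Eq:Candidate}
\end{align}
\end{theorem}

By continuity, $\gamma$ may be any measured lamination. Letting $x$ tend to a
measured lamination $\nu$ in Thurston's boundary, we get from \eqref{Eq:Any}
\begin{equation}\label{Eq:Pairing}
 \I(\gamma,\nu)\lmul\sum_{\alpha\in\mu}\I(\gamma,\alpha)\,\I(\nu,\balpha).
\end{equation}

Let $d_Y$ be the subsurface projection distance in $Y$. The points $x$ and $y$
have \emph{$K$--bounded combinatorics} if $d_Y(\mu_x,\mu_y)\le K$ for all proper
subsurfaces $Y$, annuli included.

\begin{theorem}[{\cite{Raf05}, see \cite[Theorem 2.3]{LRT12}}]\label{Thm:Rafi}
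If thick points $x,y$ have $K$--bounded combinatorics, then $[x,y]$ has systole
at least $\ep'(K)>0$. If $[x,y]$ has systole at least $\ep'$, then $x,y$ have
$K(\ep')$--bounded combinatorics.
\end{theorem}

\subsection*{Twisting}

Write $d_\beta$ for the projection distance in the annulus with core $\beta$. We
use two standard estimates. If $\beta$ belongs to the pants decomposition $P$ of
a marking and $\alpha$ is a curve, then
\begin{equation}\label{Eq:DT}
 \I(\alpha,\bbeta)\lmul1+\I(\alpha,P)+\I(\alpha,\beta)\,d_\beta(\alpha,\bbeta),
\end{equation}
where the last term is omitted if $\alpha$ misses $\beta$. This is read off from
Dehn--Thurston coordinates; compare the proof of \cite[Proposition 3.1]{LRT12}.
If $\alpha$ and a measured lamination $\nu$ both cross $\beta$, then counting
their intersections in a wide collar of $\beta$ gives
\begin{equation}\label{Eq:Cross}
 \I(\alpha,\beta)\,\I(\nu,\beta)\,\big(d_\beta(\alpha,\nu)-C\big)
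 \le\I(\alpha,\nu).
\end{equation}

\subsection*{\Teich geodesics}

Let $\nu^+$ and $\nu^-$ be measured laminations that together fill $S$, with
$\I(\nu^+,\nu^-)=1$. They determine a \Teich geodesic $t\mapsto x_t$, and every
\Teich geodesic arises in this way \cite{GM91}. The surface $x_t$ carries a unit
area quadratic differential $q_t$ with horizontal foliation $e^{-t}\nu^+$ and
vertical foliation $e^t\nu^-$, both of extremal length one. Put
\[
 h_t(\alpha)=e^t\I(\alpha,\nu^-),\qquad v_t(\alpha)=e^{-t}\I(\alpha,\nu^+).
\]
The product $h_t(\alpha)v_t(\alpha)$ is independent of $t$, and the flat length
satisfies
\[
 \max\{h_t(\alpha),v_t(\alpha)\}\le\ell_{q_t}(\alpha)
 \le h_t(\alpha)+v_t(\alpha),
 \qquad \ell_{q_t}(\alpha)^2\le\Ext_{x_t}(\alpha).
\]
The flat systole $s_t=\min_\alpha\ell_{q_t}(\alpha)$ satisfies $s_t\lmul1$ and
$s_t\ge e^{-|t-u|}s_u$. By compactness, $s_t\gmul1$ when $x_t$ is thick.

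\begin{theorem}[Minsky, Rafi]\label{Thm:Short}
Let $q$ be a unit area quadratic differential on $x$, and let $\beta$ be a curve
with $\ell_x(\beta)<\ep_0$.
\begin{enumerate}
\item \cite[Theorem 3.1]{Raf14} If $F$ is the maximal, possibly degenerate, flat
cylinder with core $\beta$, then
$1/\ell_x(\beta)\lmul\Mod(F)+\Log\big(1/\ell_q(\beta)\big)$.
\item \textup{(\cite[Theorem 4.3]{Raf07}, \cite[Section 5]{CRS08})} Of the
horizontal and vertical foliations of $q$, let $\nu$ be one with the larger
intersection number with $\beta$. Then
$d_\beta(\nu,\bbeta)\lmul1/\ell_x(\beta)$, where $\bbeta$ is the dual of $\beta$
in $\mu_x$.
\end{enumerate}
\end{theorem}

\subsection*{Stretch lines}

Let $\lambda$ be a geodesic lamination on $z_0\in\T$ whose complementary regions
are ideal triangles. Each triangle has three spikes, with coordinates
$(\xi,r)\in[0,1]\times[0,\infty)$ and metric $e^{-2r}d\xi^2+dr^2$. The
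horocycles $r=\text{const}$, with transverse measure $|dr|$, extend across
$\lambda$ to the \emph{horocyclic foliation} $F$. It satisfies
$\I(F,\alpha)\le\ell_{z_0}(\alpha)$ for every curve $\alpha$. The \emph{stretch
line} $z_t$ along $\lambda$ is a Lipschitz geodesic, and $z_t$ has horocyclic
foliation $e^tF$. For $t\ge0$ there is an $e^t$--Lipschitz marking-preserving
map $z_0\to z_t$ given in each spike by $(\xi,r)\mapsto(\xi,e^tr)$
\cite{Thu86}.

\begin{theorem}[{\cite[Theorem 8.5 and its proof]{Thu86}}]\label{Thm:Chain}
There is $N=N(S)$ such that any point of $\T$ is joined to any other by a
Lipschitz geodesic made of at most $N$ segments of stretch lines.
\end{theorem}

We call such a geodesic a \emph{stretch chain}.

\section{Flat length estimates via markings}\label{Sec:Flat}

In this section $q$ is a unit area quadratic differential on $x\in\T$, with flat
systole $s$. We bound the intersection of an arbitrary curve with $\mu_x$ by the
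flat length of that curve.

\begin{lemma}\label{Lem:Annulus}
If $\ell_x(\beta)\lmul1$, then every curve $\alpha$ satisfies
\[
 \I(\alpha,\beta)\,\ell_q(\beta)\lmul\ell_x(\beta)\,\ell_q(\alpha).
\]
\end{lemma}

\begin{proof}
Cut the collar of $\beta$ into $k\gmul1/\ell_x(\beta)$ parallel annuli, each of
modulus $\gmul1$. Any representative of $\alpha$ crosses the collar at least
$\I(\alpha,\beta)$ times. So it is enough to show that an arc $\omega$ crossing
one of these annuli $A$ has $q$--length $a\gmul L$, where $L=\ell_q(\beta)$.

Let $r$ be the $q$--distance from a point $p\in\omega$. A shortest path from $p$
ends with a straight segment issuing from $p$, a zero or a puncture. The sum of
the cone angles at these points is bounded in terms of $S$. Hence
$\Area_q\{r\le u\}\lmul u^2$ for all $u$. Consider the conformal metric $\rho$
that equals $|q|^{1/2}/(a+r)$ on $\{r\le a+L\}$ and vanishes elsewhere. Summing
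over dyadic shells,
\[
 \Area(\rho)\lmul1+\log(1+L/a).
\]
Every core curve of $A$ meets $\omega$ and has $q$--length at least $L$.
Parametrize it by $q$--length $u$ from a point of $\omega$. Then $r\le a+u$, so
its $\rho$--length is at least
\[
 \int_0^L\frac{du}{2a+u}=\log\Big(1+\frac L{2a}\Big).
\]
The family of core curves has extremal length $1/\Mod(A)\lmul1$. Therefore
$\log^2(1+L/2a)\lmul1+\log(1+L/a)$, which gives $L\lmul a$.
\end{proof}

\begin{proposition}\label{Prop:Flat}
For every $\beta\in\mu_x$ and every curve $\alpha$,
\[
 \I(\alpha,\beta)\lmul\frac{\ell_x(\beta)\,\ell_q(\alpha)}{s}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{Lem:Annulus} covers the pants curves of $\mu_x$, and also the duals
of those pants curves that have length at least $\ep_0$. It remains to treat the
dual $\bbeta$ of a pants curve $\beta$ with $\ell_x(\beta)<\ep_0$. Since
$\ell_x(\bbeta)\gmul1$, it suffices to show
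$\I(\alpha,\bbeta)\lmul\ell_q(\alpha)/s$.

We use \eqref{Eq:DT}. Its first two terms are $\lmul\ell_q(\alpha)/s$, by the
definition of $s$ and by the case of pants curves. For the last term, suppose
$\alpha$ crosses $\beta$, and let $\nu$ be as in Theorem~\ref{Thm:Short}(2).
Then $\I(\nu,\beta)\ge s/2$ and $\I(\alpha,\nu)\le\ell_q(\alpha)$, and
\[
 d_\beta(\alpha,\bbeta)\lmul d_\beta(\alpha,\nu)+\frac1{\ell_x(\beta)}.
\]
By \eqref{Eq:Cross} and Lemma~\ref{Lem:Annulus},
\[
 \I(\alpha,\beta)\,d_\beta(\alpha,\bbeta)
 \lmul\frac{\I(\alpha,\nu)}{\I(\nu,\beta)}
   +\frac{\I(\alpha,\beta)}{\ell_x(\beta)}
 \lmul\frac{\ell_q(\alpha)}s.\qedhere
\]
\end{proof}

We will also need a pants curve for which the flat metric is nearly extremal.

\begin{lemma}\label{Lem:Wide}
Let $\nu^+$ be the horizontal foliation of $q$. Some pants curve $\beta$ of
$\mu_x$ satisfies
\[
 \sqrt{\ell_x(\beta)}\lmul\ell_q(\beta)
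 \qquad\text{and}\qquad
 \sqrt{\ell_x(\beta)}\lmul\ell_x(\nu^+).
\]
\end{lemma}

\begin{proof}
Let $\nu^-$ be the vertical foliation. Since $\I(\nu^+,\nu^-)=1$, inequality
\eqref{Eq:Pairing} provides $\alpha\in\mu_x$ with
$\I(\nu^+,\alpha)\I(\nu^-,\balpha)\gmul1$. Let $\beta$ be the pants curve in
$\{\alpha,\balpha\}$. Then $\ell_q(\beta)\ell_q(\bbeta)\gmul1$, while
$\ell_q(\bbeta)^2\le\Ext_x(\bbeta)\emul1/\ell_x(\beta)$. This gives the first
inequality. By \eqref{Eq:Length},
\[
 \ell_x(\nu^+)\gmul\I(\nu^+,\alpha)\,\ell_x(\balpha)
 \gmul\frac{\ell_x(\balpha)}{\I(\nu^-,\balpha)}
 \ge\frac{\ell_x(\balpha)}{\sqrt{\Ext_x(\balpha)}}.
\]
By \eqref{Eq:Dual}, the last quotient is $\gmul\sqrt{\ell_x(\beta)}$, whether
$\balpha$ is $\beta$ or $\bbeta$.
\end{proof}

\section{Distance to a \Teich geodesic}\label{Sec:Distance}

We now prove Theorems~\ref{Thm:A}, \ref{Thm:B} and \ref{Thm:E}(1). The first
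step is to isolate the property of $\GL(t)$ that is used. Let $x_t$ be the
\Teich geodesic determined by $\nu^\pm$.

\begin{definition}
A point $z\in\T$ is \emph{calibrated at time $t$} if
\[
 \ell_z(\nu^+)\lmul e^t
 \qquad\text{and}\qquad
 h_t(\alpha)\lmul\ell_z(\alpha)\quad\text{for every curve }\alpha.
\]
\end{definition}

The constants in the conclusions below depend on the two constants implicit
here. If $z$ is calibrated at time $t$ and $\ell=\ell_z(\alpha)\le1$, then the
definition and \eqref{Eq:Collar} give
\begin{equation}\label{Eq:HV}
 h_t(\alpha)\lmul\ell,\qquad v_t(\alpha)\lmul\frac1{\Log(1/\ell)}.
\end{equation}

\begin{theorem}[Calibrated points]\label{Thm:Calibrated}
If $z$ is calibrated at time $t$, then
\begin{enumerate}
\item $\dL(x_t,z)\ladd\log(1/s_t)$;
\item $\dL(z,x_t)\ladd\log(1/s_t)+\log(1/\sys(z))$;
\item $\dL(z,x_t)\lmul1/s_t$;
\item $\mu_z$ and $\mu_{x_t}$ are a bounded distance apart in the curve graph.
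\end{enumerate}
\end{theorem}

\begin{proof}
Let $\alpha\in\mu_z$. By \eqref{Eq:Length},
$v_t(\alpha)\ell_z(\balpha)\lmul e^{-t}\ell_z(\nu^+)\lmul1$. By
\eqref{Eq:Product},
$h_t(\alpha)\ell_z(\balpha)\lmul\ell_z(\alpha)\ell_z(\balpha)\lmul1$. Adding,
\begin{equation}\label{Eq:Key}
 \ell_{q_t}(\alpha)\,\ell_z(\balpha)\lmul1\qquad\text{for all }\alpha\in\mu_z.
\end{equation}

Let $\beta\in\mu_{x_t}$. By \eqref{Eq:Length}, Proposition~\ref{Prop:Flat} and
\eqref{Eq:Key},
\[
 \ell_z(\beta)\lmul\sum_{\alpha\in\mu_z}\I(\alpha,\beta)\,\ell_z(\balpha)
 \lmul\frac{\ell_{x_t}(\beta)}{s_t}
   \sum_{\alpha\in\mu_z}\ell_{q_t}(\alpha)\,\ell_z(\balpha)
 \lmul\frac{\ell_{x_t}(\beta)}{s_t}.
\]
Now (1) follows from \eqref{Eq:Candidate}. In the other direction, for
$\alpha\in\mu_z$ the same estimates and \eqref{Eq:Product} give
\[
 \ell_{x_t}(\alpha)
 \lmul\frac{\ell_{q_t}(\alpha)}{s_t}
   \sum_{\beta\in\mu_{x_t}}\ell_{x_t}(\beta)\,\ell_{x_t}(\bbeta)
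 \lmul\frac1{s_t\,\ell_z(\balpha)}
 \lmul\frac{\ell_z(\alpha)}{s_t\,\sys(z)}.
\]
This proves (2), again by \eqref{Eq:Candidate}. If $\sys(z)\le1$, applying
\eqref{Eq:HV} to a shortest curve gives $s_t\lmul1/\Log(1/\sys(z))$. So (3)
follows from (2) and $s_t\lmul1$.

Finally, let $\alpha$ be a pants curve of $\mu_z$. Then
$\ell_{q_t}(\alpha)\lmul1$ by \eqref{Eq:Key}. Let $\beta$ be the pants curve of
$\mu_{x_t}$ given by Lemma~\ref{Lem:Wide}. By Lemma~\ref{Lem:Annulus},
\[
 \I(\alpha,\beta)\lmul\frac{\ell_{x_t}(\beta)}{\ell_{q_t}(\beta)}
 \lmul\sqrt{\ell_{x_t}(\beta)}\lmul1,
\]
which proves (4).
\end{proof}

\begin{lemma}\label{Lem:Ends}
Let $x,y\in\T$ and $d=\dL(x,y)$. Suppose that $\ell_x(\nu^+)\lmul1$ and that
$h_d(\alpha)\lmul\ell_y(\alpha)$ for every curve $\alpha$. Then, for any
Lipschitz geodesic $\GL$ from $x$ to $y$, the point $\GL(t)$ is calibrated at
time $t$.
\end{lemma}

\begin{proof}
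The point $z=\GL(t)$ has $\dL(x,z)=t$ and $\dL(z,y)=d-t$. Thus
$\ell_z(\nu^+)\le e^t\ell_x(\nu^+)\lmul e^t$, and
\[
 h_t(\alpha)=e^{t-d}h_d(\alpha)\lmul e^{t-d}\ell_y(\alpha)\le\ell_z(\alpha).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Let $x_t=\GT(t)$, so that $x=x_0$ and $y=x_{d'}$ with $d'=\dT(x,y)\eadd d$. We
have $\ell_x(\nu^+)^2\lmul\Ext_x(\nu^+)=1$. Since $y$ is thick,
\[
 h_d(\alpha)\emul h_{d'}(\alpha)\le\sqrt{\Ext_y(\alpha)}\lmul\ell_y(\alpha).
\]
By Lemma~\ref{Lem:Ends}, $\GL(t)$ is calibrated at time $t$. Apply
Theorem~\ref{Thm:Calibrated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Let $z=\GL(t)$ and $\ell=\sys(z)$, and let $\alpha$ be a shortest curve on $z$.
Since $\sigma\lmul1$, the first bound is clear if $\ell\gmul1$. So assume that
$\ell$ is small. Note that $s_0\gmul1$ and $s_d\gmul1$.

If $h_u(\alpha)>v_u(\alpha)$ for all $u\in[0,d]$, then
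$h_t(\alpha)\ge h_0(\alpha)\gmul1$. If $v_u(\alpha)>h_u(\alpha)$ for all such
$u$, then $v_t(\alpha)\ge v_d(\alpha)\gmul1$. Both contradict \eqref{Eq:HV}. So
$h_u(\alpha)=v_u(\alpha)$ for some $u\in[0,d]$, and
\[
 \sigma^2\le\ell_{q_u}(\alpha)^2\le4\,h_t(\alpha)\,v_t(\alpha)
 \lmul\frac{\ell}{\Log(1/\ell)}.
\]
If $\ell\le\sigma$, this gives $\ell\gmul\sigma^2\Log(1/\sigma)$. If
$\ell>\sigma$, the same bound holds because $\sigma\Log(1/\sigma)\lmul1$. The
distance bound now follows from Theorem~\ref{Thm:Calibrated}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:E}(1)]
Let $d=\dL(x,y)$. Minimal filling laminations are dense among measured
laminations. So there is one, $\nu^+$, with $\ell_x(\nu^+)=1$ and
$\ell_y(\nu^+)\ge e^d/2$. By \eqref{Eq:Length} there is $\beta\in\mu_y$ with
$\I(\nu^+,\beta)\ell_y(\bbeta)\gmul e^d$. Put $\nu^-=\beta/\I(\nu^+,\beta)$.
Then $\nu^+$ and $\nu^-$ fill $S$ and have intersection number one. Let $\G$ be
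the \Teich geodesic they determine. For every curve $\alpha$, by
\eqref{Eq:Length},
\[
 h_d(\alpha)=\frac{e^d\,\I(\alpha,\beta)}{\I(\nu^+,\beta)}
 \lmul\I(\alpha,\beta)\,\ell_y(\bbeta)\lmul\ell_y(\alpha).
\]
Apply Lemma~\ref{Lem:Ends} and Theorem~\ref{Thm:Calibrated}.
\end{proof}

\section{Fellow traveling and bounded combinatorics}\label{Sec:Converse}

In this section we prove Theorem~\ref{Thm:D}. We show that one stretch chain is
enough to detect unbounded combinatorics.

\begin{theorem}[Stretch chains detect bounded combinatorics]\label{Thm:Converse}
For every $R$ there is $K$ with the following property. Let $x,y\in\T$ be thick,
and let $\GL$ be a stretch chain from $x$ to $y$ whose $\dS$--Hausdorff distance
from $[x,y]$ is at most $R$. Then $x$ and $y$ have $K$--bounded combinatorics.
\end{theorem}

We begin by recovering the parametrization from the Hausdorff distance.

\begin{proposition}\label{Prop:Sync}
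Let $x,y$ be thick and let $\GL$ be any Lipschitz geodesic from $x$ to $y$ at
$\dS$--Hausdorff distance at most $R$ from $[x,y]$. Then $\GL$ and $\GT$
$R_1$--fellow travel, where $R_1$ depends only on $R$, $S$ and $\ep$.
\end{proposition}

\begin{proof}
Write $x_u=\GT(u)$ and $y=x_{d'}$. Fix $u\in[0,d']$, let $\beta$ be the curve
given by Lemma~\ref{Lem:Wide} for $q_u$, and put $\ell=\ell_{x_u}(\beta)$. We
claim that $\ell\ge\eta$ for some $\eta=\eta(R)>0$.

We may assume that $\ell$ is small in terms of $R$. We have
$\ell_{q_u}(\beta)^2\emul\ell$. Thus the logarithmic term in
Theorem~\ref{Thm:Short}(1) is negligible, and the flat cylinder $F$ of $\beta$
has $\Mod(F)\gmul1/\ell$. Consequently
\[
 \Area(F)=\Mod(F)\,\ell_{q_u}(\beta)^2\gmul1.
\]
The flat length of $\beta$ is small at time $u$ and is $\gmul1$ at times $0$ and
$d'$. As in the proof of Theorem~\ref{Thm:B}, there is $u'\in[0,d']$ with
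$h_{u'}(\beta)=v_{u'}(\beta)$. Let $m>0$ be the time-independent product
$h(\beta)v(\beta)$, and note that $m\lmul\ell$. The cylinder persists with the
same area, so
\[
 \Ext_{x_{u'}}(\beta)\le\frac{\ell_{q_{u'}}(\beta)^2}{\Area(F)}\lmul m.
\]
Choose $z$ on $\GL$ with $\dS(z,x_{u'})\le R$, and let $\ell'=\ell_z(\beta)$.
Then $\ell'\lmul e^Rm\lmul e^R\ell$, and in particular $\ell'\le1$. By the proof
of Theorem~\ref{Thm:A}, $z$ is calibrated at some time. So \eqref{Eq:HV} gives
\[
 m\lmul\frac{\ell'}{\Log(1/\ell')}\lmul\frac{e^Rm}{\Log(1/\ell')}.
\]
Hence $\Log(1/\ell')\lmul e^R$. Since $\ell\gmul e^{-R}\ell'$, the claim
follows.

By the claim and the second inequality of Lemma~\ref{Lem:Wide},
\[
 \sqrt\eta\,e^u\lmul\ell_{x_u}(\nu^+)\lmul\sqrt{\Ext_{x_u}(\nu^+)}=e^u
 \qquad\text{for all }u\in[0,d'].
\]
On the other hand, $z=\GL(t)$ has $\ell_z(\nu^+)\emul e^t$. Indeed, the first
calibration inequality is the upper bound. The second one, extended by
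continuity and applied to $\nu^+$, is the lower bound. Now choose $u\in[0,d']$
with $\dS(z,x_u)\le R$. Comparing the lengths of $\nu^+$ gives
$|t-u|\ladd R+\frac12\log(1/\eta)$. By Wolpert's inequality,
$\dS(z,x_t)\le R+2|t-u|$.
\end{proof}

The next lemma says that, along a stretch line, the part of a short length that
is not seen by the horocyclic foliation is squared in bounded time.

\begin{lemma}\label{Lem:Stretch}
Let $z_t$ be a stretch line and let $F$ be the horocyclic foliation of $z_0$. If
$\ell=\ell_{z_0}(\alpha)<\ep_0$, then
\[
 \ell_{z_{\log2}}(\alpha)\lmul\I(F,\alpha)+\ell^2.
\]
\end{lemma}

\begin{proof}
Realize $\alpha$ as a geodesic on $z_0$, and let $\lambda$ be the stretched
lamination. If $\alpha$ is a leaf of $\lambda$, then $\I(F,\alpha)=\ell$ and
there is nothing to prove. Otherwise $\alpha$ is transverse to $\lambda$ and
meets it in a set of zero length. Each component of $\alpha\smallsetminus\lambda$
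has length at most $\ell$ and joins two sides of an ideal triangle. So it lies
in a spike, in the region where $e^{-r}\lmul\ell$.

For $p\in\alpha$, let $I_p$ be the geodesic segment of length $2$ centered at
$p$ that lies in a leaf of $\lambda$ or in a line $\xi=\text{const}$ of a spike.
It is perpendicular to $F$ at $p$. In the universal cover, any two such segments
are disjoint or lie on one geodesic. Disjoint segments of length $2$ whose
midpoints are at distance $\delta$ have directions that agree up to
$O(\delta)$. Hence the angle $\theta(p)\in[0,\pi/2]$ between $\alpha$ and $I_p$
varies by $O(\ell)$ along $\alpha$.

The $F$--measure of the geodesic $\alpha$ is $m=\int_\alpha\cos\theta$. If
$\theta=\pi/2$ somewhere, then $\cos\theta\lmul\ell$ everywhere and
$m\lmul\ell^2$. If not, $\alpha$ is a closed transversal to $F$, and then
$m=\I(F,\alpha)$ \cite[Expos\'e 5]{FLP}. In either case
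$m\lmul\I(F,\alpha)+\ell^2$.

The stretch map $z_0\to z_{\log2}$ is Lipschitz and equals
$(\xi,r)\mapsto(\xi,2r)$ in the spikes. So the image of $\alpha$ has length at
most
\[
 \int_{\alpha\smallsetminus\lambda}\big(2\,|dr|+e^{-2r}|d\xi|\big)
 \le2m+\ell\,\sup_{\alpha\smallsetminus\lambda}e^{-r}
 \lmul m+\ell^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Converse}]
By Proposition~\ref{Prop:Sync}, $\GL$ and $\GT$ $R_1$--fellow travel. Fix a
curve $\alpha$ and let $f(t)=\ell_{\GL(t)}(\alpha)$. Wolpert's inequality along
$\GT$ gives
\begin{equation}\label{Eq:Slow}
 f(t')\ge e^{-2R_1-2|t-t'|}f(t).
\end{equation}
Let $C_1$ be the constant of Lemma~\ref{Lem:Stretch}. Choose
$0<\eta<\min\{\ep,\ep_0\}$ and $D\ge2R_1+2$ with
\[
 C_1(e^{-D}+\eta)<\tfrac14e^{-2R_1}.
\]
We claim that $f>\eta e^{-ND}$ everywhere, with $N$ as in
Theorem~\ref{Thm:Chain}.

Suppose not. Since $f(0)\ge\ep$, there is an interval on which $f\le\eta$ and
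along which $f$ goes from $\eta$ to $\eta e^{-ND}$. The break points of the
chain cut it into at most $N$ pieces. So one piece $[a,b]$, contained in a
single stretch segment, has $f(b)\le e^{-D}f(a)$. By \eqref{Eq:Slow},
$b-a\ge1$. Let $F$ be the horocyclic foliation of this segment at time $a$. Then
\[
 \I(F,\alpha)\le\I(e^{b-a}F,\alpha)\le f(b)\le e^{-D}f(a).
\]
Lemma~\ref{Lem:Stretch} now gives
\[
 f(a+\log2)\le C_1(e^{-D}+\eta)f(a)<\tfrac14e^{-2R_1}f(a),
\]
contradicting \eqref{Eq:Slow}. This proves the claim.

Thus the systole along $\GL$ is bounded below in terms of $R$, and so is the
systole along $[x,y]$. Theorem~\ref{Thm:Rafi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:D}]
That (1) implies (2) is \cite[Theorem 5.1]{LRT12}; it also follows from
Theorems~\ref{Thm:Rafi} and \ref{Thm:A}. Since $\dL(x,y)\eadd\dT(x,y)$, (2)
implies (3). By Theorems~\ref{Thm:Chain} and \ref{Thm:Converse}, (3) implies
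(1).
\end{proof}

\section{Examples}\label{Sec:Examples}

\subsection*{Dehn twists}

The following is a precise form of Theorem~\ref{Thm:C}. The length
$(\log n)/n$ that appears in it agrees with the twisting formula of
\cite[Theorem 1.2]{DLRT20}. We give a direct proof, which also locates the time
at which this length occurs.

\begin{theorem}[Optimality]
Let $x$ be thick, let $\alpha$ be a pants curve of $\mu_x$, and let $y$ be the
image of $x$ under the $n$--th power $D_\alpha^n$ of the Dehn twist, with $n$
large. Then $\sigma\emul n^{-1/2}$, and there are times $t_0,t_1$ with
$s_{t_0}\emul1/\log n$ and $s_{t_1}\emul n^{-1/2}$ such that every Lipschitz
geodesic $\GL$ from $x$ to $y$ satisfies
\begin{gather*}
 \dL\big(\GT(t_1),\GL(t_1)\big)\gadd\log\frac1{s_{t_1}},\qquad
 \dL\big(\GL(t_0),\GT(t_0)\big)\gmul\frac1{s_{t_0}},\\
 \sys\big(\GL(t_0)\big)\lmul\sigma^2\log\frac1\sigma.
\end{gather*}
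\end{theorem}

\begin{proof}
Write $x_t=\GT(t)$. Let $\beta$ be the dual of $\alpha$ in $\mu_x$ and let
$\beta_n=D_\alpha^n(\beta)$. Then $\alpha$ and $\beta$ have bounded length on
$x$, and $\alpha$ and $\beta_n$ have bounded length on $y$. By
\cite[Proposition A.1]{FLP}, every measured lamination $\gamma$ satisfies
\begin{equation}\label{Eq:Twist}
 n\,\I(\alpha,\gamma)\le\I(\beta,\gamma)+\I(\beta_n,\gamma).
\end{equation}
By \eqref{Eq:Candidate}, $d=\dL(x,y)\eadd\log n$. We have
$v_t(\alpha)\lmul e^{-t}$ and $h_t(\alpha)\lmul e^{t-d}$. Since $s_0\gmul1$ and
$s_d\gmul1$, it follows that
\[
 s_t\emul e^{-t}+e^{t-d}\qquad\text{for }t\in[0,d].
\]
In particular $\sigma\emul n^{-1/2}$.

Let $t_1=d/2$. On $x_{t_1}$, both $\beta$ and $\beta_n$ have extremal length
$\lmul n$. Let $\gamma$ be the foliation transverse to $\alpha$ in the unit area
one-cylinder differential on $x_{t_1}$ with core $\alpha$. Then
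$\Ext(\gamma)=1$ and $\I(\alpha,\gamma)^2=\Ext(\alpha)$. Minsky's inequality
$\I(\gamma,\cdot)^2\le\Ext(\gamma)\Ext(\cdot)$ and \eqref{Eq:Twist} give
$n\sqrt{\Ext(\alpha)}\lmul\sqrt n$. So $\ell_{x_{t_1}}(\alpha)\lmul1/n$. But
\[
 \ell_{\GL(t_1)}(\alpha)\ge e^{-d/2}\ell_y(\alpha)\gmul n^{-1/2}.
\]
This proves the first inequality.

Let $e^{t_0}=M\log n$, with $M$ to be chosen, and let $z=\GL(t_0)$. Since
$\sys(z)\ge e^{-d}\sys(y)\gmul1/n$, every curve of $\mu_z$ has length
$\lmul\log n$ on $z$. Choose $\gamma\in\mu_z$ crossing $\alpha$. By
\eqref{Eq:Collar},
\[
 \I(\beta_n,\gamma)\lmul\ell_y(\gamma)\le e^{d-t_0}\ell_z(\gamma)\lmul n/M.
\]
Fix $M$, depending only on $S$ and $\ep$, so that $\I(\beta_n,\gamma)\le n/2$.
Then $\I(\beta,\gamma)\ge n/2$ by \eqref{Eq:Twist}. By \eqref{Eq:Length},
\[
 n\,\ell_z(\bgamma)\lmul\ell_z(\beta)\le e^{t_0}\ell_x(\beta)\lmul\log n.
\]
So $\sys(z)\lmul(\log n)/n$, which is the third inequality. By Wolpert's
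inequality, $\ell_{x_{t_0}}(\bgamma)\gmul e^{-2t_0}\emul(\log n)^{-2}$.
Therefore
\[
 \dL(z,x_{t_0})\gadd\log n-3\log\log n.
\]
As $s_{t_0}\emul1/\log n$, this is the second inequality.
\end{proof}

The last display also shows that the coefficient $3$ in Theorem~\ref{Thm:B}
cannot be replaced by a number less than $2$.

\subsection*{Thin endpoints}

In the last example, the curve that is stretched most on the way to a thick
point is hardly stretched afterward.

\begin{proof}[Proof of Theorem~\ref{Thm:E}(2)]
Let $S$ be closed of genus two, and let $\delta$ cut it into one-holed tori $Q$
and $W$. Let $\alpha,\gamma\subset Q$ be curves meeting once. Let $\nu$ and
$\nu^*$ be the invariant measured laminations of a pseudo-Anosov map $\phi$ of
$W$. Let $\nu'$ be an invariant measured lamination of a pseudo-Anosov map of
$S\smallsetminus\gamma$. Put
\[
 \nu^-=\alpha+\nu,\qquad\nu^+=c\,(\gamma+\nu'),
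\]
with $c$ chosen so that $\I(\nu^+,\nu^-)=1$. A measured lamination that has zero
intersection with $\nu^+$ is a combination of $\gamma$ and $\nu'$, both of which
cross $\alpha$. So $\nu^\pm$ fill $S$. Let $x_t=\G(t)$ be the \Teich geodesic
they determine, and put $x=x_{-n}$, $w=x_0$ and $y=x_n$. Constants may now
depend on these choices, but not on $n$.

We first bound flat lengths from below. Let $\eta$ be a curve that meets $W$
essentially. Then $\I(\eta,\nu)\I(\eta,\nu^*)\gmul1$. Indeed, this product is
$\phi$--invariant, so we may assume that the factors are comparable, and their
sum is bounded below because $\nu$ and $\nu^*$ fill $W$. If
$v_0(\eta)\ge h_0(\eta)$, then
$v_0(\eta)\gmul\ell_w(\eta)\gmul\I(\eta,\nu^*)$, and hence
\begin{equation}\label{Eq:Balanced}
 h_0(\eta)\,v_0(\eta)\gmul1.
\end{equation}
If instead $h_0(\eta)>v_0(\eta)$, then $h_t(\eta)\ge h_0(\eta)\gmul1$ for
$t\ge0$. In both cases $\ell_{q_t}(\eta)\gmul1$ for all $t\ge0$. The same
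argument with $\nu'$ shows that $\ell_{q_t}(\eta)\gmul1$ for all $t\le0$ and all
curves $\eta\ne\gamma$.

Consider $x$. The curve $\gamma$ is the core of a horizontal cylinder, so
$\ell_x(\gamma)\emul e^{-2n}$, and
\[
 \dL(x,w)\gadd2n.
\]
All other curves have length $\gmul1$ on $x$. By \eqref{Eq:Dual},
$\ell_x(\bgamma)\emul n$ and $\Ext_x(\bgamma)\emul e^{2n}$, and the remaining
curves of $\mu_x$ have length $\emul1$. Since
$\ell_y(\eta)\lmul e^{2n}\sqrt{\Ext_x(\eta)}$ for every curve $\eta$, we get
\begin{equation}\label{Eq:Others}
 \frac{\ell_y(\eta)}{\ell_x(\eta)}\lmul\frac{e^{3n}}n
 \qquad\text{for all }\eta\in\mu_x,\ \eta\ne\gamma.
\end{equation}

Now consider $y$, with $n$ large. The curve $\alpha$ is the core of a vertical
cylinder, so $\ell_y(\alpha)\emul e^{-2n}$ and $\alpha$ is a pants curve of
$\mu_y$. Since $\I(\delta,\nu^-)=0$, we have $\ell_{q_n}(\delta)\lmul e^{-n}$.
By Lemma~\ref{Lem:Annulus}, a pants curve of $\mu_y$ crossing $\delta$ would
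have flat length $\lmul e^{-n}$. This is impossible, because such a curve meets
$W$ essentially. So the pants curves of $\mu_y$ are $\alpha$, $\delta$ and a
curve $\beta\subset W$.

As $\gamma$ is a component of $\nu^+$, Theorem~\ref{Thm:Short}(2) gives
$d_\alpha(\gamma,\balpha)\lmul1/\ell_y(\alpha)$. By \eqref{Eq:DT},
$\I(\gamma,\balpha)\lmul1/\ell_y(\alpha)$ and
$\I(\gamma,\overline\delta)\lmul1$. The curve $\gamma$ misses $\delta$, $\beta$
and $\bbeta$. So \eqref{Eq:Length} gives
\[
 \ell_y(\gamma)\lmul\ell_y(\balpha)+\I(\gamma,\balpha)\,\ell_y(\alpha)
 +\I(\gamma,\overline\delta)\,\ell_y(\delta)\lmul n.
\]
Thus $\ell_y(\gamma)/\ell_x(\gamma)\lmul ne^{2n}$. With \eqref{Eq:Others} and
\eqref{Eq:Candidate}, this yields
\[
 \dL(x,y)\ladd3n-\log n.
\]

Next, $h_n(\beta)\le\sqrt{\Ext_y(\beta)}\lmul1$, so $h_0(\beta)\lmul e^{-n}$.
Hence \eqref{Eq:Balanced} applies to $\beta$ and gives $v_0(\beta)\gmul e^n$. By
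\eqref{Eq:Collar} and \eqref{Eq:Length},
\[
 \sum_{\eta\in\mu_w}\ell_y(\eta)\gmul\sum_{\eta\in\mu_w}\I(\eta,\beta)
 \gmul\ell_w(\beta)\gmul v_0(\beta)\gmul e^n.
\]
So $\dL(w,y)\gadd n$. Finally, if $z$ lies on a Lipschitz geodesic from $x$ to
$y$, the triangle inequality gives
\[
 \dL(z,w)+\dL(w,z)\ge\dL(x,w)+\dL(w,y)-\dL(x,y)\gadd\log n.
\]
The left side is bounded when $z$ ranges over a compact set, so these geodesics
eventually miss that set.
\end{proof}

\end{document}
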